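\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}

\begin{document}

\title{On the rate of oscillation of Gibbs states at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gibbs measures of a Lipschitz potential on $\{0,1\}^{\N}$ may keep oscillating as the temperature goes to zero. We determine how often they can do so. Some H\"older potential makes at least $N(B)$ oscillations up to inverse temperature $B$, for all large $B$, if and only if eventually $N(B)\le BM(B)$ for a non-decreasing $M\ge1$ with
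\[
\int_2^\infty\frac{\log M(B)}{B\log^2B}\,dB<\infty .
\]
Every such rate is achieved by a potential $-d(\cdot,X)$ with $X$ a subshift, and both the temperatures and the phases can be prescribed. For instance, the phase can be chosen freely at every large integer inverse temperature.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Let $F$ be a finite set, let $T$ be the shift on $F^{\N}$, $\N=\{0,1,\ldots\}$, and put $d(x,y)=2^{-\min\{i\,:\,x_i\ne y_i\}}$. A H\"older potential $\varphi:F^\N\to\mathbb R$ has, at each inverse temperature $\beta$, a unique invariant Gibbs measure $\mu_{\beta\varphi}$. This is the invariant measure maximizing $h(\nu)+\beta\int\varphi\,d\nu$, and the maximum is the pressure $P(\beta\varphi)$. The integrals of H\"older functions against $\mu_{\beta\varphi}$ are real analytic in $\beta$ \cite{Bowen,PP}.

If $\varphi$ is locally constant then $\mu_{\beta\varphi}$ converges as $\beta\to+\infty$ \cite{Bremont,Leplaideur,CGU}, and the mass of each cylinder is eventually monotone (see \cite{JP}). Non-convergence was first found for continuous spins, by van Enter and Ruszel \cite{vER}. Chazottes and Hochman \cite[Theorem 1.1]{CH} then constructed subshifts $X\subseteq\{0,1\}^\N$ for which the Lipschitz potential
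\[
\varphi_X(y)=-d(y,X)
\]
has no zero-temperature limit. Their measures alternately favor the symbols $0$ and $1$ along a sequence $\beta_k$ that grows like a tower of exponentials.

Coronel and Rivera-Letelier \cite{CRL} proved that, given any sequence $\beta_k\to\infty$, the Gibbs measures of a suitable Lipschitz potential diverge along it. This is a statement about accumulation points, and it does not control consecutive terms. They can also prescribe the phases, along one particular sequence produced by their construction. A Lipschitz example with two fixed points as ground states is given in \cite{BGT}. In dimension $d\ge2$ there are finite-range examples \cite{CH,CS,BBDT}, and the possible sets of accumulation points are studied in \cite{GST}.

These works leave open a quantitative question, which is our subject:
\[
\textrm{How many times can }\mu_{\beta\varphi}\textrm{ change phase before }\beta\textrm{ reaches }B\,?
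\]

\subsection{Prescribing the oscillations}

Call a non-decreasing function $M:[0,\infty)\to[1,\infty)$ \emph{moderate} if
\[
\int_2^\infty\frac{\log M(B)}{B\log^2B}\,dB<\infty .
\]
Equivalently, $\sum_j2^{-j}\log M(a^{2^j})<\infty$ for one, or for every, $a>1$. Moderate functions are $B^{o(1)}$, and the class is closed under sums and products. The growth rate $\exp\big(\log B/(\log\log B)^p\big)$ is moderate exactly when $p>1$.

\begin{thm}\label{thm:main}
Let $\beta_1<\beta_2<\cdots$ tend to infinity. Suppose that for some moderate $M$, and all large $B$ and $k$,
\begin{align}
\#\{k:\beta_k\le B\}&\le B\,M(B),\label{eq:count}\\
\beta_{k+1}-\beta_k&\ge e^{-M(\beta_k)}.\label{eq:gap}
\end{align}
Then for every sequence of symbols $s_k\in\{0,1\}$ there is a subshift $X\subseteq\{0,1\}^\N$ such that
\[
\mu_{\beta_k\varphi_X}([s_k])>\tfrac23\qquad\textrm{for all large }k.
\]
\end{thm}

One may take $\beta_k=k$. One may also take $\beta_k=k/\log k$, so $\beta\mapsto\mu_{\beta\varphi_X}$ need not be uniformly continuous. The hypotheses are unaffected by rescaling $\beta$, so the normalization of the metric plays no role.

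\subsection{The speed limit}

Our second result shows that \eqref{eq:count} cannot be relaxed, even for general H\"older potentials on larger alphabets.

\begin{thm}\label{thm:limit}
Let $\varphi$ and $f$ be H\"older functions on $F^\N$. There is a moderate function $M$ such that
\[
\int_0^B\Big|\frac{d}{d\beta}\int f\,d\mu_{\beta\varphi}\Big|\,d\beta\le B\,M(B)\qquad\textrm{for all }B>0.
\]
\end{thm}

For $\varphi$ on $\{0,1\}^\N$, let $O_\varphi(B)$ be the largest length of an increasing sequence in $(0,B]$ along which $\mu_{\beta\varphi}([0])$ is alternately above $\frac23$ and below $\frac13$. Together the two theorems answer the question above.

\begin{cor}\label{cor:rate}
For a function $N(B)$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some subshift $X$ has $O_{\varphi_X}(B)\ge N(B)$ for all large $B$.
\item[(b)] Some H\"older potential $\varphi$ has $O_\varphi(B)\ge N(B)$ for all large $B$.
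\item[(c)] Some moderate $M$ has $N(B)\le BM(B)$ for all large $B$.
\end{enumerate}
Moreover, if $\varphi$ is H\"older and the distance from $\mu_{\beta_k\varphi}$ to $\mu_{\beta_{k+1}\varphi}$ in a weak-$*$ metric is bounded away from zero, then \eqref{eq:count} holds for some moderate $M$.
\end{cor}

Thus no H\"older potential changes phase at every step of $\beta_k=k^{0.99}$. Along $\beta_k=k^{1-1/(\log\log k)^p}$ this is possible if and only if $p>1$. The corollary involves no spacing assumption. We do not know the optimal form of the spacing assumption \eqref{eq:gap} in Theorem \ref{thm:main}.

The proof of Theorem \ref{thm:main} makes two systems compete, whose pressures differ by an exponentially small amount. Each consists of many ``wells'' which dominate in turn, so that its pressure is almost piecewise linear. While one well dominates, a polynomial in $e^{-P}$ dictates the sign of the difference. Disjoint subshifts whose free energies cross at prescribed temperatures were used by Kucherenko, Quas and Wolf \cite{KQW} to produce phase transitions for continuous potentials, and formula \eqref{eq:estar} below comes from their construction. The nested sets of blocks are in the spirit of \cite{CH}.

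Section \ref{sec:construction} defines $X$, and Section \ref{sec:analysis} proves Theorem \ref{thm:main}. Section \ref{sec:remarks} derives the corollary and lists some problems. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}, which is independent of the construction.

\section{Construction of $X$}\label{sec:construction}

Fix $(\beta_k)$, $(s_k)$ and $M$ as in Theorem \ref{thm:main}. We choose, in this order, a binary code, a large integer $L$ depending only on the code, a large integer $j_0$, and two sets of ``test words''. The test words are parameters until the end of Section \ref{sec:analysis}. We write $S_n\psi=\sum_{m<n}\psi\circ T^m$, and $\var_n\psi$ for the largest oscillation of $\psi$ on a cylinder of length $n$.

\subsection{Coding}

In Sections \ref{sec:construction} and \ref{sec:analysis} the alphabet is the disjoint union
\[
F=A_0\cup A'\cup\{\#\},\qquad |A_0|=32,\qquad A'=\{\ta,\tb,\tc,\td\}.
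\]
To the symbols $\sigma\in(F\times\{0,1\})\cup\{\diamond,\star\}$ assign distinct binary blocks of a common length $\kappa$, of the form
\[
\gamma(\sigma)=ii\,010\,w\,jj .
\]
Here $w$ is a concatenation of copies of $00$ and $11$. The bit $i$ is $0$ exactly when $\sigma=\star$, and $j$ is $0$ exactly when $\sigma=\diamond$. We also require that more than three quarters of the symbols of $\gamma(a,s)$ equal $s$. All this is possible for large odd $\kappa$. Put
\[
\theta=2^{-\kappa}.
\]
For a word or sequence $x$ over $F$ write $\gamma(x,s)=\gamma(x_0,s)\gamma(x_1,s)\cdots$.

In a concatenation of code blocks, $010$ occurs only in the displayed positions. Hence any subword of length $2\kappa$ determines the block boundaries. Let $Z$ be the subshift of all shifts of codings of sequences with transitions
\[
\diamond\to\diamond,\quad\diamond\to(a,s),\quad(a,s)\to(a',s),\quad(a,s)\to\star,\quad\star\to\star .
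\]
A word appears in $Z$ as soon as all its subwords of length at most $4\kappa$ do.

Suppose that $\mathcal F_0,\mathcal F_1$ are sets of words over $F$, all of length greater than $2L$. Let $X\subseteq Z$ be the closure of the set of all shifts of the points
\[
\gamma(\diamond)^r\,\gamma(w_0\cdots w_n,s)\,\gamma(\star)^\infty ,
\]
where $r\ge0$, $s\in\{0,1\}$, and $w_1\cdots w_{n-1}$ contains no word of $\mathcal F_s$. Then $TX=X$. For $x\in F^\N$ define
\begin{gather*}
\tau_s(x)=\inf\{n:x_0\cdots x_{n-1}\textrm{ contains a word of }\mathcal F_s\},\\
U_s=(1-\theta)\theta^{\tau_s},\qquad P_s(\beta)=P(-\beta U_s).
\end{gather*}

\begin{lem}\label{lem:code}
$S_\kappa\varphi_X(\gamma(x,s))=-U_s(Tx)$ for all $x\in F^\N$.
\end{lem}

\begin{proof}
Let $\tau=\tau_s(Tx)$. If $\tau=\infty$ then $\gamma(x,s)\in X$. Otherwise fix $0\le r<\kappa$. The prefix of $T^r\gamma(x,s)$ of length $\kappa(\tau+1)-r$ appears in $X$, since $x_1\cdots x_{\tau-1}$ contains no word of $\mathcal F_s$.

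The prefix with one more bit does not appear in $X$. Indeed, it determines the block boundaries, its first block ends in $1$ and so is not $\gamma(\diamond)$, and its last block begins with $1$ and so is not $\gamma(\star)$. Thus $x_1\cdots x_\tau$ would be a subword of some $w_1\cdots w_{n-1}$ as above. Hence $\varphi_X(T^r\gamma(x,s))=-2^r\theta^{\tau+1}$, and we sum over $r$.
\end{proof}

It remains to define $\mathcal F_0$ and $\mathcal F_1$.

\subsection{Grouping the temperatures}

Put
\[
B_j=\theta^{-2^{j+7}},\qquad N_j=\lceil M(B_{j+2})\rceil\,2^{\lceil2^{2j/3}\rceil}.
\]
Then $B_{j+1}=B_j^2$ and $\sum2^{-j}\log N_j<\infty$. In particular $N_j=B_j^{o(1)}$.

We insert the midpoint of every large dyadic interval that contains no $\beta_k$, giving it the symbol $0$ and enlarging $M$ beforehand by $1$. We then discard the terms below $B_{j_0}$.

For $j\ge j_0$ and each interval $[2^\nu,2^{\nu+1})\subseteq[B_j,B_{j+1})$, split the terms in this interval into as few \emph{groups} as possible, each made of at most $\lceil2^\nu/N_j\rceil$ consecutive terms. These groups have \emph{level} $j$. By \eqref{eq:count} each interval yields at most $2M(B_{j+1})N_j+1$ groups. So the number $m_j$ of groups of level $j$ is at most $N_j^2$ when $j_0$ is large.

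Number all the groups increasingly, and let $i(k)$ be the group of $\beta_k$. Let $b_i$ be the midpoint of the gap between groups $i$ and $i+1$. If $i$ has level $j$ then $B_j\le b_i\le2B_{j+1}$. For the last group of level $j$ we have $b_i\ge B_{j+1}/2$.

\subsection{The wells}

We define sets of blocks $A_j\subseteq A_0^{2^j}$ inductively. Given $A_j$, we select disjoint subsets of it, called \emph{classes}. Two of them, $C_j'$ and $C_j''$, have a common size $c_j$, and
\[
A_{j+1}=C_j'C_j''.
\]
For $j<j_0$ these are the only classes and $c_j=|A_j|/2$. Thus $|A_j|=4\cdot8^{2^j}$ for $j\le j_0$.

For $j\ge j_0$ put $c_j=\lfloor|A_j|/N_j^6\rfloor$ and $R_j=N_j^2/\theta$. Give the groups $i$ of level $j$, in order, the numbers $n_i=2c_j+m_j,\ldots,2c_j+1$. For each such $i$ select further classes $C_{i,0},\ldots,C_{i,R_j-1}$, each of size $n_i$.

There is room for this. Take $j_0$ so large that $\sum_{j\ge j_0}2^{-j}\log(2N_j^6)\le\log\frac87$. Induction gives $|A_j|,c_j\ge7^{2^j}\ge2N_j^6$, and the classes use at most $2c_j+3N_j^5c_j\le|A_j|$ blocks.

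Let $V_j$ consist of all shifts of infinite concatenations of blocks from $A_j$. The \emph{well} $W_i\subseteq V_j$ consists of all shifts of concatenations whose blocks are drawn from $C_{i,0},\ldots,C_{i,R_j-1}$ in cyclic order. It has period $\pi_j=2^jR_j$ and entropy $h_i=2^{-j}\log n_i$. Since $2c_j<n_i\le|A_j|$,
\begin{equation}\label{eq:h}
\log32\ge h_i\searrow h_\infty\ge\log7,\qquad h_i-h_{i+1}\ge1/B_j .
\end{equation}
Let $Y_j$ be the union of $(A')^\N$, of $V_{j+1}$, and of the wells of level at most $j$. We call these the \emph{components} of $Y_j$. Every well is contained in every $Y_j$.

\begin{lem}\label{lem:recognize}
A word of length $2^{j+1}$ appears in at most one component of $Y_j$. If that component is a well or $V_{j+1}$, the word determines the boundaries and classes of the blocks. Consequently, a word of length at least $2^{j+2}$ whose subwords of length $2^{j+2}$ all appear in $Y_j$ appears in a single component.
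\end{lem}

\begin{proof}
We first check that a word of length $2^l$ in $V_l$ determines the boundaries of the $A_l$-blocks. This is trivial for $l=0$. If it holds for $l$, then a word of length $2^{l+1}$ in $V_l$ contains a complete $A_l$-block in a known place. For a word of $V_{l+1}$, this block lies in $C_l'$ or in $C_l''$, which locates the $A_{l+1}$-blocks.

The class of the same block distinguishes the wells of level $l$ from each other and from $V_{l+1}$, and gives the position in the period. Since $V_{l+1}$ contains all later wells, the first two assertions follow. For the last, consecutive subwords must agree on the component, the boundaries and the classes.
\end{proof}

\subsection{The forbidden words}

We want the well $W_i$ to have mean energy close to
\begin{equation}\label{eq:estar}
e_i^*=\sum_{l\ge i}\frac{h_l-h_{l+1}}{b_l}\le\frac2{b_i}.
\end{equation}
Let $i$ have level $j$. Then $\theta^{N_j}<\pi_je_i^*<\theta^{2^{j+2}}$ if $j_0$ is large. Truncating the expansion of $\pi_je_i^*$ in base $1/\theta$, we find $1\le r_i\le N_j/\theta$ and integers $2^{j+2}<\lambda_{i,r}\le N_j$ with
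\[
0\le\pi_je_i^*-\sum_{0\le r<r_i}\theta^{\lambda_{i,r}}\le\theta^{N_j}.
\]
Assume $2^{j_0}>2L$. The set $\mathcal F_s$ consists of the following words.
\begin{itemize}
\item \emph{Hard words}: for each $j\ge j_0$, the words of length $2^{j+2}$ that contain no $\#$ and do not appear in $Y_j$.
\item \emph{Soft words}: for each $i$, of level $j$, and each $r<r_i$, the words of length $\lambda_{i,r}$ that appear in $W_i$ starting at the beginning of a block of class $C_{i,rN_j}$.
\item \emph{Markers}: the words $x\#y$ with $x,y\in F^L$.
\item \emph{Labels}: the words $x\#\ta^t\tc$ and $\tc\tb^u\#x$ with $x\in F$ and $t,u\ge2L$.
\item A set $\mathcal T_s$ of \emph{test words}. These are words $\#\ta^t\tc\,v\,\tc\tb^u\#$ with $t,u\ge2L$ and $v\in\{\tc,\td\}^*$. Such a word has \emph{type} $(t,u,p)$, where $p+1$ is its length. There are $2^{p-t-u-3}$ words of this type.
\end{itemize}
Only the last item depends on $s$.

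By Lemma \ref{lem:recognize}, the only words of $\mathcal F_s$ appearing in $W_i$ are its own soft words, and they appear exactly at the designated places. So on $W_i$ the function $U_s$ depends only on the position in the period. Let $e_i$ be its mean. The occurrences are disjoint, and their starting points are at distances $g\ge N_j$. The $g$ positions leading up to an occurrence of length $\lambda$ contribute $\theta^\lambda(1-\theta^g)$ to the sum of $U_s$. Therefore
\begin{equation}\label{eq:e}
|e_i-e_i^*|\le2\theta^{N_j}.
\end{equation}

\section{Analysis of the Gibbs measures}\label{sec:analysis}

Let $\psi$ be H\"older on a full shift, and put $V=\sum_{n\ge1}\var_n\psi$. The Ruelle--Perron--Frobenius theorem \cite{Bowen} gives, for all $x$ and $n$,
\begin{equation}\label{eq:gibbs}
\sum_{|w|=n}e^{S_n\psi(wx)}\le e^{V+nP(\psi)},\qquad
e^{-2V}\le\frac{\mu_\psi([x_0\cdots x_{n-1}])}{e^{S_n\psi(x)-nP(\psi)}}\le e^{2V}.
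\end{equation}
(The constants come from the fact that changing $x$ changes $S_n\psi(wx)$ by at most $V$.) Put $\varepsilon=\theta^L$. We have $0\le U_s\le\theta^{2L}$ and $\var_nU_s\le\theta^{\max\{n,2L\}}$. So for large $L$, \eqref{eq:gibbs} applies to $-\beta U_s$ with $V\le\varepsilon\beta$. In this section $C$ denotes constants that depend only on the code.

We shall twice bound a pressure by cutting words into pieces.

\begin{lem}\label{lem:glue}
Let $\omega\ge0$ be a function on non-empty words with $\sum_{|w|=n}\omega(w)\le Ke^{nQ}$ for all $n$. Suppose that for all $x$ and $n$ one can write $x_0\cdots x_{n-1}=w^1\cdots w^r$ so that $e^{S_n\psi(x)}\le\eta^{r-1}\prod_l\omega(w^l)$. Then $P(\psi)\le Q+K\eta$.
\end{lem}

\begin{proof}
The $n$-th partition function is at most
\[
\sum_r\binom{n-1}{r-1}\eta^{r-1}K^re^{nQ}=K(1+K\eta)^{n-1}e^{nQ}.\qedhere
\]
\end{proof}

First we show that an exponentially small advantage in pressure decides the phase.

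\begin{lem}\label{lem:winner}
If $L$ is large enough, the following holds for all large $\beta$. If $P_s(\beta)\ge1$ and $P_s(\beta)-P_{1-s}(\beta)\ge e^{-\theta^5\beta}$, then $\mu_{\beta\varphi_X}([s])>\frac23$.
\end{lem}

\begin{proof}
We treat the case $s=0$; the other is symmetric. Put
\[
t=e^{-\theta^5\beta}/\kappa,\qquad\psi=\beta\varphi_X+t\mathbf 1_{[1]},\qquad Q=P_0(\beta)/\kappa+t/4 .
\]
Coding an invariant measure by $\gamma(\cdot,0)$ and averaging over $\kappa$ shifts divides its entropy by $\kappa$. So Lemma \ref{lem:code} gives $P(\beta\varphi_X)\ge P_0(\beta)/\kappa$. By the variational principle, $t\mu_{\beta\varphi_X}([1])\le P(\psi)-P(\beta\varphi_X)$. It therefore suffices to prove $P(\psi)\le Q+o(t)$.

Cut $y_0\cdots y_{n-1}$ greedily, from the left, into longest words appearing in $Z$. In every piece but the last there begins a word of length at most $4\kappa$ that does not appear in $Z$. At that position $\varphi_X\le-\theta^4$.

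For each word $w$ of $Z$ fix a decomposition $w=w'\gamma(v,s')w''$ with $v\in F^m$, $m\ge0$. Here $w'$ is a partial block followed by copies of $\gamma(\diamond)$, and $w''$ consists of copies of $\gamma(\star)$ followed by a partial block. Fix $x^*\in F^\N$. At a position where $l$ symbols of $\gamma(v,s')$ remain, the value of $\varphi_X$ along $y$ exceeds the corresponding value along $\gamma(vx^*,s')$ by at most $\min\{2^{-l},\theta^{2L}\}$. This is because $\varphi_X$ is $1$-Lipschitz and non-positive, and the latter value is at least $-\theta^{2L}$. These errors sum to at most $C\varepsilon$. By Lemma \ref{lem:code}, the cutting satisfies the hypothesis of Lemma \ref{lem:glue} with $\eta=e^{-\theta^4\beta}$ and
\[
\omega(w)=\exp\big(-\beta S_mU_{s'}(vx^*)+C\varepsilon\beta+t|w|_1\big),
\]
where $|w|_1$ is the number of $1$'s in $w$. For words not in $Z$ we put $\omega=0$.

By \eqref{eq:gibbs}, the sum over $v\in F^m$ of the factor due to $\gamma(v,s')$ is at most $e^{C\varepsilon\beta}e^{\kappa mQ}$. For $s'=0$ this uses that the density of $1$'s is below $\frac14$, and for $s'=1$ that $P_1+\kappa t\le P_0$. There are at most $2^\kappa$ choices of $w'$, and of $w''$, of each length. Since $Q-t\ge1/(2\kappa)$, summing over these lengths costs a constant factor. So we may take $K=Ce^{C\varepsilon\beta}$, and $K\eta=o(t)$ if $L$ is large.
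\end{proof}

Next we locate the pressures $P_s(\beta_k)$. Put
\[
\Lambda_i(\beta)=h_i-\beta e_i,\qquad\delta_j=B_j^{-4}e^{-M(B_{j+1})}.
\]

\begin{lem}\label{lem:lines}
If $j_0$ is large and $i=i(k)$ has level $j$, then $B_j^{-4}\le e_i\le3/b_i$ and
\[
\Lambda_i(\beta_k)-\Lambda_l(\beta_k)\ge\delta_j\qquad\textrm{for all }l\ne i.
\]
In particular $h_\infty\le\Lambda_i(\beta_k)\le h_i$.
\end{lem}

\begin{proof}
By \eqref{eq:h}, $e_i^*-e_{i+1}^*=(h_i-h_{i+1})/b_i\ge\frac12B_j^{-3}$. By \eqref{eq:e}, $e_i-e_{i+1}\ge\frac14B_j^{-3}$, and the bounds on $e_i$ follow. The crossing point $b_i'=(h_i-h_{i+1})/(e_i-e_{i+1})$ satisfies
\[
|b_i'-b_i|\le CB_j^5\theta^{N_j}\le\tfrac14e^{-M(B_{j+1})}.
\]
By \eqref{eq:gap}, $b_i'$ lies between groups $i$ and $i+1$, at distance at least $\frac14e^{-M(B_{j+1})}$ from both. Now
\[
\Lambda_l(\beta_k)-\Lambda_{l+1}(\beta_k)=(e_l-e_{l+1})(b_l'-\beta_k).
\]
This is positive for $l\ge i$ and negative for $l<i$, and has modulus at least $\delta_j$ for $l=i-1,i$. The last assertion follows by letting $l\to\infty$.
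\end{proof}

\begin{lem}\label{lem:pressure}
Whatever the sets $\mathcal T_s$, for all large $k$ and $s=0,1$,
\[
0\le P_s(\beta_k)-\Lambda_{i(k)}(\beta_k)\le\exp(-\beta_k^{3/4}).
\]
\end{lem}

\begin{proof}
Write $\beta=\beta_k$ and $\Lambda=\Lambda_{i(k)}(\beta)$, and let $j$ be the level of $i(k)$. The measure of maximal entropy of $W_{i(k)}$ gives the lower bound.

For the upper bound, attach to each component of $Y_{j+1}$ its entropy $h$ and an energy $e$. The energy is $e_l$ for $W_l$, and $0$ for the other two components. We claim that always $h-\beta e\le\Lambda$. For the wells and for $(A')^\N$ this follows from Lemma \ref{lem:lines} and $h_\infty\ge\log7$. For $V_{j+2}$, let $l$ be the last group of level $j+1$. Then $h_l$ exceeds the entropy of $V_{j+2}$ by at least $2^{-j-1}\log2$, whereas $\beta e_l\le6/B_{j+1}$. So that entropy is at most $\Lambda_l(\beta)\le\Lambda$.

Let $\ell=2^{j+3}$, and call a position $m$ of $x$ \emph{bad} if $\tau_s(T^mx)\le2\ell$. At a bad position
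\[
\beta U_s\ge(1-\theta)\beta B_j^{-1/8}\ge\tfrac12\beta^{7/8}.
\]
If $m$ is not bad, then the word of length $\ell$ starting at $m+L$ contains no $\#$, because of the markers, and it is not a hard word. So it appears in $Y_{j+1}$.

Cut $x_0\cdots x_{n-1}$ after each bad position. By Lemma \ref{lem:recognize}, a piece $w$ of length greater than $L$, with its first $L$ letters removed, appears in a component of $Y_{j+1}$. Let $\pi=\pi_{j+1}$, which bounds all the periods and soft word lengths involved. Suppose the component is a well. At the remaining positions of $w$, other than the last $2\pi$, the next soft word of that well lies inside $w$. So there $U_s$ is at least its periodic value. Hence Lemma \ref{lem:glue} applies with $\eta=\exp(-\frac12\beta^{7/8})$ and
\[
\omega(w)=\max\exp\big(-\beta e\,(|w|-L-3\pi)^+\big).
\]
The maximum is over the components in which the shortened word appears. We put $\omega=0$ if there is none, and $\omega=1$ if $|w|\le L$.

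A component has at most $\pi e^{h(m+2\pi)}$ words of length $m$. As $h-\beta e\le\Lambda$ and $\Lambda>0$, we can take $Q=\Lambda$ and $K=|F|^{2L+5\pi}\pi$ times the number of components. Thus $K=\exp(\beta^{o(1)})$, and $K\eta\le\exp(-\beta^{3/4})$ for large $k$.
\end{proof}

The difference $P_0-P_1$ is far smaller than the error in Lemma \ref{lem:pressure}. To see it we use $\#$ as a renewal symbol. Let $w$ be a word without $\#$, possibly empty, and let $p=|w|+1$. Choose $x\in F^{\mathbb Z}$ with $x_0\cdots x_p=\#w\#$, and set
\[
E_s(w)=\sum_{-L<m\le p-L}U_s(x_mx_{m+1}\cdots),\qquad
\Phi_s(\beta,z)=\sum_wz^{|w|+1}e^{-\beta E_s(w)} .
\]

\begin{lem}\label{lem:renewal}
The value $E_s(w)$ does not depend on $x$. If $z_s=e^{-P_s(\beta)}$ and $\Phi_s(\beta,z_s)-\Phi_{1-s}(\beta,z_s)=D>0$, then
\[
P_s(\beta)-P_{1-s}(\beta)\ge C^{-1}e^{-C\varepsilon\beta}D .
\]
\end{lem}

\begin{proof}
A marker occupies $[p-L,p+L]$. So, apart from it, only occurrences of forbidden words inside $(-L,p+L)$ affect the sum. No marker fits there. Every other forbidden word contains more than $2L$ consecutive letters different from $\#$, and these must lie in $w$. So the possible occurrences are subwords of $w$, labels attached to $x_0$ or $x_p$, and the test word $\#w\#$. All of them are determined by $w$.

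Let $\mu_s$ be the Gibbs measure of $-\beta U_s$. By \eqref{eq:gibbs},
\[
\mu_s([\#w^1\#\cdots\#w^r\#])\quad\textrm{and}\quad\prod_{l=1}^rz_s^{|w^l|+1}e^{-\beta E_s(w^l)}
\]
agree up to a factor $Ce^{C\varepsilon\beta}$ that does not depend on $r$. Summing over the $w^l$ shows that $\Phi_s(\beta,z_s)^r$ stays comparable to $\mu_s([\#])>0$. Hence $\Phi_s(\beta,z_s)=1$. Taking $r=1$ and using Kac's formula gives
\[
\bar p_s:=\sum_w(|w|+1)z_s^{|w|+1}e^{-\beta E_s(w)}\le Ce^{C\varepsilon\beta}.
\]
Finally, applying $e^{-y}\ge1-y$ term by term,
\[
1-D=\Phi_{1-s}(\beta,z_s)\ge1-\bar p_{1-s}\,(P_s-P_{1-s}).\qedhere
\]
\end{proof}

We can compute $\Phi_0-\Phi_1$ exactly, since only test words contribute to it. Let $\#w\#$ be a test word of type $(t,u,p)$ that is not in $\mathcal T_s$. No hard or soft word appears in $w$, because $w$ is a word over $A'$. The first forbidden word seen from position $m$ is one of the two labels or the marker, and
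\[
\tau_s=\begin{cases}t+2-m,&-L<m<0,\\p+2-m,&0\le m<p-u,\\p+L+1-m,&p-u\le m\le p-L.\end{cases}
\]
With $\alpha=\theta^3-\theta^{L+2}$, this gives
\[
E_s(w)=\theta^{2L+1}+\alpha(\theta^t+\theta^u)-\theta^{p+3}.
\]
Placing the word in $\mathcal T_s$ changes only the value at $m=0$, from $p+2$ to $p+1$. This adds $(1-\theta)^2\theta^{p+1}$ to $E_s(w)$.

Let $n(t,u,p)$ be the number of words of type $(t,u,p)$ in $\mathcal T_1$ minus the number in $\mathcal T_0$. Then
\begin{equation}\label{eq:diff}
\Phi_0-\Phi_1=\Omega(\beta)\sum_{t,u,p}n(t,u,p)\,(\theta z)^pe^{-\alpha\theta^t\beta}e^{-\alpha\theta^u\beta}\rho_p(\beta),
\end{equation}
where $\Omega(\beta)=(1-\theta)^2\theta\beta e^{-\theta^{2L+1}\beta}$ and
\[
\rho_p(\beta)=e^{\theta^{p+3}\beta}\,\frac{1-e^{-y}}y,\qquad y=(1-\theta)^2\theta^{p+1}\beta .
\]
Note that $0<e^{-\alpha\theta^u\beta}\rho_p\le1$ always, and that $\rho_p=1+O(\theta^p\beta)$ when $\theta^p\beta\le1$.

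We must now choose the integers $n(t,u,p)$ so that \eqref{eq:diff} has prescribed signs. The next lemma lets exponentials in $\beta$ play the part of a polynomial.

\begin{lem}\label{lem:hciz}
Let $a_0,\ldots,a_\nu$ be distinct reals with $(\nu+1)R\max|a_u|\le\frac14$. There are entire functions $c_u(y_1,\ldots,y_\nu)$, real on $\mathbb R^\nu$, with the following properties. If all $|y_l|\le R$ then $|c_u(y)|\le2\,\nu!\prod_{v\ne u}|a_u-a_v|^{-1}$. If moreover $\beta$ and the $y_l$ are real and $|\beta|\le R$, then
\[
\sum_uc_u(y)e^{a_u\beta}=J\prod_{l=1}^\nu(\beta-y_l)\qquad\textrm{for some }J\in[\tfrac12,2].
\]
\end{lem}

\begin{proof}
The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} states that
\[
\det(e^{a_uy_v})_{0\le u,v\le\nu}=\frac{\prod_{u<v}(a_v-a_u)(y_v-y_u)}{0!\,1!\cdots\nu!}\,J(a,y).
\]
Here $J(a,y)$ is the Haar average of $\exp\operatorname{tr}(\operatorname{diag}(a)\,U\operatorname{diag}(y)\,U^*)$ over unitary matrices $U$. Under our assumptions the trace has modulus at most $\frac14$.

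Put $y_0=\beta$, expand the determinant along the corresponding column, and apply the same formula to the cofactors. After cancelling common factors we obtain the identity, with $c_u=\pm\nu!\,J_u/\prod_{v\ne u}(a_u-a_v)$, where $J_u$ is the average for the $u$-th cofactor. Repeated values of $y_l$ are covered by continuity.
\end{proof}

Put
\[
p_t=2^{t^2},\qquad D_t=p_t\theta^{-t}.
\]
Call $(\beta_k,z)$ \emph{admissible} if $z>0$ and $|\log z+\Lambda_{i(k)}(\beta_k)|\le\exp(-\beta_k^{3/4})$.

\begin{prop}\label{prop:interp}
For large $t$ there are integers $w_t=o(p_t)$ and real numbers $g_{u,l}$, with $\sum|g_{u,l}|\le e^{w_t}$, such that
\[
G_t(\beta,z)=\sum_{u=2L}^{w_t}\sum_{l=0}^{w_t}g_{u,l}\,e^{-\alpha\theta^u\beta}z^l
\]
satisfies $(-1)^{s_k}G_t(\beta_k,z)\ge1$ at every admissible pair with $\beta_k\in[D_{t-1},D_{t+2}]$.
\end{prop}

\begin{proof}
Write $p=p_t$, and consider only terms $\beta_k\in[D_{t-1},D_{t+2}]$. They are all of size $p\,2^{O(t)}$. Define $j$ by $B_j\le D_{t-1}<B_{j+1}$, so that $2^j\asymp t^2$. The set $I$ of groups containing these terms involves only the levels $j$ and $j+1$. Hence $|I|=p^{o(1)}$ and
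\[
\Gamma:=\log(1/\delta_{j+1})=4\log B_{j+1}+M(B_{j+2})=p^{o(1)}.
\]
Each group in $I$ has at most $n=2D_{t+2}/N_j$ terms. By the definition of $N_j$,
\[
\Gamma n\le p\,2^{O(t)-2^{2j/3}}=o(p).
\]
Let $z_\infty=e^{-h_\infty}$ and $\mathbb D=\{|z-z_\infty|<z_\infty/2\}$. By Lemma \ref{lem:lines}, for large $t$ all admissible $z$ satisfy $|z-z_\infty|\le z_\infty/8$.

\emph{Signs within a group.} The points $\zeta_k=\exp(-\Lambda_i(\beta_k))$ belonging to a group $i\in I$ increase with $k$. They are at least $e^{-\Gamma}/32$ apart, by \eqref{eq:gap} and the lower bound on $e_i$. Let $Q_i$ be the product of the factors $z-\frac12(\zeta_k+\zeta_{k+1})$ over consecutive terms of the group with $s_k\ne s_{k+1}$. Then $|Q_i|\le1$ on $\mathbb D$. After replacing $Q_i$ by $-Q_i$ if necessary,
\[
(-1)^{s_k}Q_{i(k)}(z)\ge e^{-2\Gamma n}\qquad\textrm{at admissible pairs}.
\]

\emph{Separating the groups.} For $l\in I$ let $y_l(z)=(h_l+\log z)/e_l$. Since $1/e_l\le B_{j+1}^4\le p^{12}$, we have $|y_l|\le p^{13}$ on $\mathbb D$. Also
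\[
\beta-y_l(z)=-\big(\log z+\Lambda_l(\beta)\big)/e_l .
\]
At an admissible pair this has modulus at least $\frac12e^{-\Gamma}$ if $l\ne i(k)$, by Lemma \ref{lem:lines}. It has modulus at most $p^{12}\exp(-\beta_k^{3/4})$ if $l=i(k)$.

Let $r=\lceil p^{1/3}\rceil$ and $\nu=2r(|I|-1)\le p^{1/3+o(1)}$. Apply Lemma \ref{lem:hciz} with $R=p^{13}$ and the exponents $-\alpha\theta^u$, $r\le u\le r+\nu$. For the $y$'s substitute the functions $y_l(z)$, $l\in I\setminus\{i\}$, each repeated $2r$ times. This gives an exponential sum $H_i(\beta,z)$. Its coefficients are holomorphic on $\mathbb D$, real for real $z$, and bounded by $\exp(p^{2/3+o(1)})$. At admissible pairs,
\begin{align*}
H_{i(k)}&\ge\tfrac12\big(\tfrac12e^{-\Gamma}\big)^\nu\ge e^{-\sqrt p},\\
|H_i|&\le2(2p^{13})^\nu\big(p^{12}e^{-\beta_k^{3/4}}\big)^{2r}\le e^{-p}\qquad(i\ne i(k)).
\end{align*}
The last inequality holds because $r\beta_k^{3/4}=p^{13/12+o(1)}$.

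\emph{Truncation.} Let $w=\lceil2\Gamma n+p^{3/4}\rceil=o(p)$ and
\[
G=\sum_{i\in I}Q_iH_i=\sum_ug_u(z)e^{-\alpha\theta^u\beta}.
\]
Then $(-1)^{s_k}G\ge e^{-w}$ at admissible pairs, and $\sum_u\sup_{\mathbb D}|g_u|\le e^w$. Replace each $g_u$ by its Taylor polynomial of degree $3w$ at $z_\infty$. At admissible pairs this changes $G$ by at most $e^w4^{-3w}\le\frac12e^{-w}$. By Cauchy's estimates, the coefficients of these polynomials in powers of $z$ have total modulus $e^{O(w)}$. Multiplying by $2e^w$ gives $G_t$, with $w_t$ a constant multiple of $w$.
\end{proof}

We can now choose the test words and prove Theorem \ref{thm:main}. Fix a large $t_0$. For $t\ge t_0$, and $u,l$ as in the proposition, let $n(t,u,p_t+l)$ be an integer nearest to $2^{p_t/2}\theta^{-l}g_{u,l}$. Let all other $n(t,u,p)$ vanish. These integers have modulus at most $2^{p_t/2+o(p_t)}$, while there are at least $2^{p_t-o(p_t)}$ test words of each type concerned. So they are realized by suitable sets $\mathcal T_0,\mathcal T_1$. This completes the definition of $X$.

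Let $k$ be large, $\beta=\beta_k$ and $z=e^{-P_{s_k}(\beta)}$. By Lemma \ref{lem:pressure} the pair $(\beta,z)$ is admissible. Put $\sigma=-\log(\sqrt2\,\theta z)\in[1,C]$. Collecting the terms of \eqref{eq:diff} with the same $t$, we get
\[
\Phi_0-\Phi_1=\Omega(\beta)\sum_{t\ge t_0}\Omega_t\widetilde G_t,\qquad\Omega_t=\exp(-\alpha\theta^t\beta-\sigma p_t).
\]
Here $|\widetilde G_t|\le e^{p_t/2}$ for all $t\ge t_0$, if $t_0$ is large. When $\beta\le D_{t+2}$ we also have $|\widetilde G_t-G_t|\le\frac12$. Indeed, rounding contributes at most $(w_t+1)^22^{-p_t/2}$, and the factors $\rho_p$ contribute $O(e^{w_t}\theta^{p_t}D_{t+2})$.

Define $t$ by $D_t\le\beta<D_{t+1}$. By Proposition \ref{prop:interp}, $(-1)^{s_k}\widetilde G_{t'}\ge\frac12$ for $t'=t-1,t,t+1$. The other terms are negligible:
\begin{align*}
\sum_{t'\le t-2}\Omega_{t'}|\widetilde G_{t'}|&\le te^{-\alpha\theta^{t-2}\beta}\le te^{-\alpha p_t+\sigma p_{t-1}}\,\Omega_{t-1}=o(\Omega_{t-1}),\\
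\sum_{t'\ge t+2}\Omega_{t'}|\widetilde G_{t'}|&\le2e^{-p_{t+2}/2}=o(\Omega_t).
\end{align*}
The second line uses $\Omega_t\ge\exp(-\alpha p_{t+1}/\theta-\sigma p_t)$. Moreover $-\log\Omega_t\le(\alpha+\sigma)\theta^t\beta=o(\beta)$. Hence
\[
\Phi_{s_k}(\beta,z)-\Phi_{1-s_k}(\beta,z)\ge\tfrac14\Omega(\beta)\Omega_t\ge e^{-\varepsilon\beta}.
\]
If $L$ was chosen large enough, Lemma \ref{lem:renewal} gives $P_{s_k}(\beta)-P_{1-s_k}(\beta)\ge e^{-\theta^5\beta}$. Since $P_{s_k}(\beta)\ge\log7$, Lemma \ref{lem:winner} yields $\mu_{\beta_k\varphi_X}([s_k])>\frac23$. \qed

\section{Remarks}\label{sec:remarks}

\subsection{Counting oscillations}

We deduce Corollary \ref{cor:rate} from the two theorems. Clearly (a) implies (b). Each oscillation contributes more than $\frac13$ to the total variation of $\mu_{\beta\varphi}([0])$, so (b) implies (c) by Theorem \ref{thm:limit}.

Given (c), place $\lceil2^{\nu+3}M(2^{\nu+2})\rceil$ equally spaced points in each interval $[2^\nu,2^{\nu+1})$, starting at its left endpoint. This sequence satisfies \eqref{eq:count} and \eqref{eq:gap} for a multiple of $M(4B)$. It has at least $2BM(B)$ terms below each large $B$. Theorem \ref{thm:main} with alternating $s_k$ gives (a).

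For the last assertion, there are $n$ and $c>0$ such that
\[
\sum_{|w|=n}\big|\mu_{\beta_{k+1}\varphi}([w])-\mu_{\beta_k\varphi}([w])\big|\ge c\qquad\textrm{for all }k.
\]
Apply Theorem \ref{thm:limit} to the indicators of these finitely many cylinders.

\subsection{Spacing of the temperatures}

Some lower bound on the gaps is needed in Theorem \ref{thm:main}. Differentiating \eqref{eq:implicit} below and using \eqref{eq:simple} shows that $\frac d{d\beta}\int f\,d\mu_{\beta\varphi}$ has modulus at most $\exp(\beta^{1+o(1)})$. This leaves a wide range not covered by \eqref{eq:gap}.

\begin{problem*}
Which sequences $(\beta_k)$, with no spacing assumption, satisfy the conclusion of Theorem \ref{thm:main}?
\end{problem*}

\subsection{Dynamics of $X$}

The constant $\frac23$ can be replaced by any number less than $1$, by raising the proportion of the symbol $s$ in the blocks $\gamma(a,s)$. The subshift in \cite{CH} is minimal. Ours is not, since it contains periodic orbits.

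\begin{problem*}
Can the subshift in Theorem \ref{thm:main} be taken minimal?
\end{problem*}

\section{The speed limit}\label{sec:limit}

We prove Theorem \ref{thm:limit} by expressing $m(\beta)=\int f\,d\mu_{\beta\varphi}$ through a determinant and counting zeros. For locally constant potentials, the corresponding formula is the starting point of \cite{JP}. Splitting a transfer operator into a finite-rank part and a small part is classical, see \cite{PP}. The main point here is Lemma \ref{lem:dominate}, which controls the size of the determinant.

By the Ma\~n\'e--Conze--Guivarc'h lemma (see \cite{Bousch,Jenkinson}), after adding a constant and a H\"older coboundary we may assume that $\varphi\le0$ and $\max_\nu\int\varphi\,d\nu=0$. This does not change the Gibbs measures. Now $P(\beta\varphi)$ is non-increasing in $\beta\ge0$ and lies in $[0,\log|F|]$.

Fix $\vartheta\in[\frac14,1)$ with $\var_k\varphi,\var_kf=O(\vartheta^k)$. Let $\mathcal H$ be the Banach space of complex functions $\xi$ with $\var_k\xi=O(\vartheta^k)$. In this section $C$ may depend on $F$, $\vartheta$, $\varphi$ and $f$.

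\subsection{Two general estimates}

The operator $\mathcal L_{\beta\varphi}\xi(x)=\sum_ae^{\beta\varphi(ax)}\xi(ax)$ on $\mathcal H$ has $e^{P(\beta\varphi)}$ as an algebraically simple eigenvalue, and the rest of its spectrum lies in a smaller disc \cite{PP}. We need a crude bound on the gap.

\begin{lem}\label{lem:gap}
For $\beta\ge1$, every other eigenvalue of $\mathcal L_{\beta\varphi}$ has modulus at most $(1-e^{-C\beta})e^{P(\beta\varphi)}$.
\end{lem}

\begin{proof}
The positive eigenfunction $h$ satisfies $\var_k\log h\le C\beta\vartheta^k$. Conjugate by $h$ and divide by $e^{P(\beta\varphi)}$. This gives an operator $\mathcal P$ with $\mathcal P^N\xi(x)=\sum_{|w|=N}g_w(x)\xi(wx)$, where $(g_w(x))_w$ is a probability vector. If $x$ and $y$ agree in their first $k\ge0$ coordinates, then $g_w(x)\ge\rho_kg_w(y)$ with $\rho_k=e^{-C\beta\vartheta^k}$. Hence
\[
\var_k\mathcal P^N\xi\le\rho_k\var_{k+N}\xi+(1-\rho_k)\var_0\xi .
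\]
Suppose $\mathcal P\xi=\lambda\xi$ with $\lambda\ne1$ and $|\lambda|\ge\sqrt\vartheta$. Then $\xi$ is not constant, and we normalize $\var_0\xi=1$. Taking $N=1$ gives $\sup_k\vartheta^{-k}\var_k\xi\le C\beta$. So $\var_N\xi\le\frac12$ for some $N\le C\beta$. Taking this $N$ and $k=0$ gives $|\lambda|^N\le1-\rho_0/2$.
\end{proof}

The next lemma is a form of the Chern--Levine--Nirenberg inequality \cite{CLN}.

\begin{lem}\label{lem:count}
Let $1\le H\le E$. Let $f_1,f_2$ be holomorphic and bounded by $e^H$ on $\{|z|<4,\,|\zeta|<2\}$, with $f_1(0,\zeta)\equiv1$. Then $(f_1,f_2)$ has at most $CHE$ zeros in $\{|z|\le1,\,|\zeta|\le1\}$ at which its Jacobian determinant has modulus at least $e^{-E}$.
\end{lem}

\begin{proof}
Near such a zero the first and second derivatives are $O(e^E)$, and at the zero the inverse of the differential is $O(e^{2E})$. So, for small absolute constants $c$ and $c'$, the map is injective on the ball of radius $2ce^{-3E}$ about the zero. Moreover the image of the ball of radius $ce^{-3E}$ contains the bidisc of radius $\eta=c'e^{-5E}$ about $0$. These smaller balls are disjoint.

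Put $u_l=\log(|f_l|^2+\eta^2)$ and $\omega_l=i\partial\bar\partial u_l\ge0$. The form $i\partial\bar\partial\log(|w|^2+\eta^2)$ gives mass $\pi$ to the disc $|w|<\eta$. By change of variables, $\omega_1\wedge\omega_2$ gives mass at least $\pi^2$ to each smaller ball.

Take fixed smooth cutoffs $\chi,\chi'\ge0$ supported in $W=\{|z|<3,\,|\zeta|<\frac32\}$, with $\chi=1$ on the balls and $\chi'=1$ on the support of $\chi$. Since $|u_2|\le CE$, integration by parts gives
\[
\int\chi\,\omega_1\wedge\omega_2=\int u_2\,\omega_1\wedge i\partial\bar\partial\chi\le CE\int\chi'\Delta u_1\le CE\int_W|u_1| .
\]
Now $u_1\le2H+1$. Also $\int_Wu_1\ge0$, because $u_1$ is subharmonic in $z$ and $u_1(0,\zeta)\ge0$. Hence $\int_W|u_1|\le CH$.
\end{proof}

\subsection{Loss of memory}

Let $\lambda=\vartheta^{-1/2}\in(1,2]$, and let $\varphi_k(x)$ be the maximum of $\varphi$ on $[x_0\cdots x_k]$. The numbers $p_k=P(\lambda^k\varphi_k)$ are non-negative and non-increasing. Put
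\[
E_n=\sum_{k<n}(p_k-p_n)=\sum_{k=1}^nk\,(p_{k-1}-p_k).
\]
This sequence is non-decreasing, and
\begin{equation}\label{eq:summable}
\sum_{n\ge1}\frac{E_n}{n^2}\le2p_0<\infty .
\end{equation}
This inequality is the source of the integral condition. It implies $E_n=o(n)$.

Fix $n_0$ with $\lambda^{n_0}\ge4$. For large $n$ put
\[
B=\lambda^n,\qquad P_*=P(4B\varphi),\qquad\Theta=\exp(2E_{n+n_0})=B^{o(1)} .
\]
Note that $B\vartheta^n=1/B$. Since $\lambda^k(\varphi_k-\varphi)\le C\lambda^{-k}$, we have $P_*\ge p_{n+n_0}-C/B$. Therefore
\begin{equation}\label{eq:excess}
\sum_{k<n}p_k-nP_*\le E_{n+n_0}+C .
\end{equation}

\begin{lem}\label{lem:dominate}
There are a function $u$ of the first $n$ coordinates and a positive probability vector $\pi$ on $F^n$ such that, for all $b\ge B$, $v\in F^n$ and $x\in F^\N$,
\[
\sum_{w\in F^n}\exp\big(bS_{2n}\varphi(vwx)+u(vwx)-u(x)-2nP_*\big)\le C\Theta\,\pi(v).
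\]
\end{lem}

\begin{proof}
By the Perron--Frobenius theorem there are functions $u_k$ of the first $k$ coordinates such that
\[
g_k=\exp(\lambda^k\varphi_k+u_k-u_k\circ T-p_k)
\]
satisfies $\sum_ag_k(ax)=1$. The function $g_k$ depends only on $x_0,\ldots,x_k$. Let $u=\frac1n\sum_{k<n}u_k$.

For $k<n$ we have $b\varphi\le\lambda^k\varphi_k$. By \eqref{eq:excess}, the summand corresponding to $y=vwx$ is at most $C\Theta$ times
\[
\prod_{i<2n}\prod_{k<n}g_k(T^iy)^{1/n}=\prod_{c=n}^{2n-1}K_c(y)^{1/n}\le\frac1n\sum_{c=n}^{2n-1}K_c(y),
\]
where
\[
K_c(y)=\prod_{i<2n}g_{(c-i)\bmod n}(T^iy).
\]
The factors of $K_c$ with $i\le c$ depend only on $y_0\cdots y_c$. Summing successively over $y_0,y_1,\ldots$ shows that their product is a probability vector $\pi_c$ on $F^{c+1}$. The remaining factors do not depend on $y_0\cdots y_c$, and their product sums to $1$ over $y_{c+1}\cdots y_{2n-1}$. So $\sum_wK_c(vwx)$ is the $\pi_c$-mass of the words beginning with $v$, which does not depend on $x$. Let $\pi(v)$ be the average of these masses over $c$.
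\end{proof}

\subsection{The determinant}

For complex $\beta,t$ with $|\beta-3B|<2B$ and $|t|<1/n$, define
\[
\mathcal M\xi=e^{-2nP_*}e^{-u}\,\mathcal L_{\beta\varphi+tf}^{2n}(e^u\xi).
\]
Give $\mathcal H$ the equivalent norm
\[
\|\xi\|=|\xi|_\infty+B^{-1}[\xi],\qquad[\xi]=\sup_{k\ge n}\vartheta^{-k}\var_k\xi .
\]
If $x,x'$ agree in their first $k\ge n$ coordinates, the exponents of the weights defining $\mathcal M\xi(x)$ and $\mathcal M\xi(x')$ differ by at most $CB\vartheta^k\le C$. Lemma \ref{lem:dominate}, with $b=\operatorname{Re}\beta$, therefore gives
\[
\|\mathcal M\xi\|\le C\Theta\big(|\xi|_\infty+\vartheta^{2n}B^{-1}[\xi]\big),\qquad
\|\mathcal M\mathbf 1_{[v]}\|\le C\Theta\,\pi(v)\quad(v\in F^n).
\]

Fix $x^*\in F^\N$. Let $\Pi\xi=\sum_{v\in F^n}\xi(vx^*)\mathbf 1_{[v]}$ and $\mathcal R=\mathcal M(1-\Pi)$. We have $|(1-\Pi)\xi|_\infty\le\vartheta^n[\xi]\le\|\xi\|/B$ and $[(1-\Pi)\xi]=[\xi]$. Hence $\|\mathcal R\|\le C\Theta/B\le\frac1{16}$ for large $n$. For $|z|<8$ define
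\[
\mathcal D(z,\beta,t)=\det\big(1-z(1-z\mathcal R)^{-1}\mathcal M\Pi\big).
\]
This function is holomorphic, and equals $1$ at $z=0$. By the Weinstein--Aronszajn formula for finite-rank perturbations \cite[\S IV.6]{Kato}, its zeros in $z$ are the reciprocals of the eigenvalues of $\mathcal M$ of modulus greater than $\frac18$, counted with algebraic multiplicity.

Explicitly, $\mathcal D=\det(I-S)$, where
\[
S_{v'v}=\big(z(1-z\mathcal R)^{-1}\mathcal M\mathbf 1_{[v]}\big)(v'x^*),\qquad|S_{v'v}|\le C\Theta\,\pi(v).
\]
After conjugation by $\operatorname{diag}(\sqrt\pi)$ the entries are bounded by $C\Theta\sqrt{\pi(v')\pi(v)}$. Hadamard's inequality then gives
\[
|\mathcal D|^2\le\prod_v\big(1+2C\Theta\pi(v)+C^2\Theta^2\pi(v)\big).
\]
Thus $|\mathcal D|\le e^H$ with $H=C\Theta^2\ge1$.

Now let $\beta\in[2B,4B]$ be real and let $t=0$. The point
\[
z_\beta=\exp\big(-2n(P(\beta\varphi)-P_*)\big)\in[\,|F|^{-2n},1]
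\]
is a simple zero of $\mathcal D$. By Lemma \ref{lem:gap}, the other zeros are at distance at least $e^{-CB}$ from it. By Jensen's formula there are at most $CH$ zeros in $|z|<4$.

Divide $\mathcal D$ by the Blaschke product of these zeros for the disc $|z|<4$. The quotient is zero-free, bounded by $e^H$, and has modulus at least $1$ at the origin. By Harnack's inequality its modulus is at least $e^{-H}$ on $|z|\le1$. At $z_\beta$, the Blaschke factor of another zero $a$ has modulus at least $|z_\beta-a|/5$, and the factor of $z_\beta$ itself has derivative of modulus at least $\frac14$. We conclude that
\begin{equation}\label{eq:simple}
|\partial_z\mathcal D(z_\beta,\beta,0)|\ge e^{-CBH}.
\end{equation}

\subsection{Completing the proof}

For small real $t$, $\mathcal D$ vanishes at $z=\exp(-2n(P(\beta\varphi+tf)-P_*))$. The derivative of $P(\beta\varphi+tf)$ at $t=0$ is $m(\beta)$. So at $(z_\beta,\beta,0)$,
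\begin{equation}\label{eq:implicit}
\partial_t\mathcal D=2n\,m(\beta)\,z\,\partial_z\mathcal D .
\end{equation}
Fix a real $c$ with $|c|\le|f|_\infty$. Write $\beta=(3+\zeta)B$, and put, at $t=0$,
\[
f_1=\mathcal D,\qquad f_2=\frac{\partial_t\mathcal D}{2n}-cz\,\partial_z\mathcal D .
\]
By Cauchy's estimates both functions are bounded by $e^{CH}$ on $\{|z|<4,\,|\zeta|<2\}$. Along the curve $z=z_\beta$ we have $f_1=0$, and $f_2=z\,\partial_z\mathcal D\cdot(m(\beta)-c)$ by \eqref{eq:implicit}.

So each $\beta\in[2B,4B]$ with $m(\beta)=c$ gives a common zero, at which the Jacobian determinant is
\[
B\,z_\beta\,(\partial_z\mathcal D)^2\,m'(\beta).
\]
If $|m'(\beta)|\ge1$, this has modulus at least $e^{-CBH}$ by \eqref{eq:simple}. By Lemma \ref{lem:count} there are at most $CBH^2$ such values of $\beta$. Integrating over $c$,
\[
\int_{2B}^{4B}|m'|\,d\beta\le2B+\int\#\{\beta\in[2B,4B]:m(\beta)=c,\ |m'(\beta)|\ge1\}\,dc\le CB\,e^{8E_{n+n_0}}.
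\]
The intervals $[2\lambda^n,4\lambda^n]$, for large $n$, cover a half-line, and $m'$ is bounded on bounded sets. Summing over $n$ proves Theorem \ref{thm:limit} with
\[
M(B)=C\exp\big(8E_{n(B)+n_0}\big),\qquad n(B)=\max\{0,\lceil\log_\lambda B\rceil\}.
\]
This function is moderate by \eqref{eq:summable}. \qed

\end{document}
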